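\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\title{A $q$-Selberg integral, an involution, and Young books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\YB}{\mathrm{YB}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\vectr{\boldsymbol{r}}
\newcommand\vects{\boldsymbol{s}}

\begin{document}

\begin{abstract}
  Kim and Okada showed that the major index generating function of
  Young books is, up to an explicit factor, a $q$-Selberg integral.
  In this paper a short proof of their theorem is given. It consists
  of expanding a Vandermonde product and cancelling terms by one
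  involution, and it uses no symmetric functions. The Schur function
  expansion of the integral is recovered afterwards.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $n,m$ and nonnegative integers $r,s$, consider
the integral
\[
\int_{[0,1]^n} \prod_{i=1}^n x_i^r(1-x_i)^s
\prod_{1\le i<j\le n}|x_j-x_i|^m \, dx_1\cdots dx_n,
\]
which was evaluated by Selberg \cite{Selberg}. Stanley
\cite[Chapter~1, Exercise~11]{EC1} related it to a count of
permutations, and Kim and Oh \cite{KimOh} to a count of Young books,
which are standard fillings of $m$ staircases glued along their
diagonals. Kim and Okada \cite{KimOkada} found a $q$-analogue of the
latter relation.

To state it, fix $0<q<1$, let $\N=\{0,1,2,\dots\}$, and put
\[
(a;q)_l=\prod_{h=0}^{l-1}(1-aq^h),\qquad
[l]_q!=\frac{(q;q)_l}{(1-q)^l},\qquad
F_q(l)=\prod_{h=0}^{l-1}[h]_q!.
\]
For a sequence or an array $d$ of integers, $|d|$ is the sum of its
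entries. The Jackson integral is
\[
\int_{[0,1]^n} f(x)\,d_qx=(1-q)^n\sum_{d\in\N^n}q^{|d|}f(q^d),
\qquad q^d=(q^{d_1},\dots,q^{d_n}),
\]
and the integrands we need are products of the functions
\[
f_{n,r,s}(x)=\prod_{i=1}^n x_i^r\,(qx_i;q)_s
\prod_{1\le i<j\le n}|x_j-x_i|.
\]
The set $\YB(n;\vectr,\vects)$ of Young books and the major index
$\maj$ are defined in Section~\ref{sec:gf}.

\begin{thm}[{\cite[Theorem~1.1]{KimOkada}}]
\label{thm:main}
Let $n,m\ge1$, let $\vectr,\vects\in\N^m$, and put $r=|\vectr|$,
$s=|\vects|$ and $N=m\binom n2+(r+s+1)n+\sum_{k=1}^m r_ks_k$. Then
\begin{multline*}
\frac1{n!}\int_{[0,1]^n}\prod_{k=1}^m f_{n,r_k,s_k}(x)\,d_qx\\
=\frac{q^{(r+1)\binom n2+m\binom n3}}{[N]_q!}
\prod_{k=1}^m\frac{F_q(n+r_k+s_k)}{F_q(r_k)F_q(s_k)}
\sum_{B\in\YB(n;\vectr,\vects)}q^{\maj(B)}.
\end{multline*}
\end{thm}

In this paper we give a simpler proof of Theorem~\ref{thm:main}.

As Kim and Okada observed, the work lies in finding the generating
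function of one page of a book when its diagonal is prescribed.
Following Okada \cite{Okada}, they encode a page by operators on the
ring of symmetric functions, reorder the operators by commutation
relations, and extract a Schur function with the Cauchy identity. The
product formula for the principal specialization then converts this
Schur function into $f_{n,r,s}$. A second route is provided by later
work. Kim and Stanton \cite[Theorem~8.7]{KimStanton} enumerated shifted
reverse plane partitions with a given diagonal, using their theory of
$q$-integrals over order polytopes and evaluations of $q$-integrals
containing Schur functions. From that theorem Kim and Yoo
\cite[Section~3]{KimYoo} deduced the generating function of a page.

We start instead from the integrand. Up to a common constant, each
monomial of $\prod_i x_i^r\prod_{i<j}(x_j-x_i)$ is the generating
function of arrays with conditions on the columns only. The arrays that
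violate a row condition cancel in pairs, and the pages are what is
left. Thus the one identity taken for granted is Vandermonde's. There
are no Schur functions, operators or auxiliary integrals, and there is
no induction.

The cancellation is the tail exchange of Lindstr\"om \cite{Lindstrom}
and Gessel and Viennot \cite{GV}, performed on columns rather than on
paths. Determinant formulas for shifted plane partitions were derived
by a tableau method by Krattenthaler \cite{Krattenthaler}. The
surrounding steps, namely passing to $P$-partitions, fixing the
diagonal, padding a page with zeros, and ordering the variables of the
Jackson integral, are kept from \cite{KimOkada}. None of the formulas
below is claimed to be new; the contribution is the direct proof.

The Schur function expansion that serves as an intermediate step in
\cite{KimOkada} is no longer needed, but it comes out as a by-product.
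Let $\Par_n$ be the set of weakly decreasing sequences in $\N^n$.

\begin{thm}[{\cite[Theorem~1.2]{KimOkada}}]
\label{thm:schur}
The left hand side in Theorem~\ref{thm:main} equals
\[
(1-q)^n q^{(r+1)\binom n2+m\binom n3}
\prod_{k=1}^m\prod_{h=s_k}^{n+s_k-1}(q;q)_h
\sum_{\lambda\in\Par_n}q^{(r+1)|\lambda|}
\prod_{k=1}^m s_\lambda(1,q,\dots,q^{n+s_k-1}).
\]
\end{thm}

Two sections follow. In Section~\ref{sec:gf} we recall Young books,
describe the involution, and compute the generating function of a page.
In Section~\ref{sec:integral} we sum over the diagonal to obtain
Theorems~\ref{thm:main} and~\ref{thm:schur}.

\section{Young books and the generating function of a page}
\label{sec:gf}

We first recall the definitions from \cite{KimOh,KimOkada}. The
\emph{$(n,r,s)$-staircase} is the set of cells
\[
S(n,r,s)=\{(i,j)\in\Z^2: 1-r\le i\le n,\ 1\le j\le n+s,\ i\le j\},
\]
where the row index $i$ increases downwards and the column index $j$ to
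the right. Its \emph{diagonal} is $(1,1),\dots,(n,n)$. The
\emph{$(n,\vectr,\vects)$-staircase} consists of the $m$ \emph{pages}
$S(n,r_k,s_k)$, which share their diagonal and are otherwise disjoint.
Counting its cells gives
\begin{equation}
\label{eq:N}
n+\sum_{k=1}^m\left(\binom{n+r_k+s_k}2-\binom{r_k}2-\binom{s_k}2\right)=N.
\end{equation}

A \emph{Young book} $B\in\YB(n;\vectr,\vects)$ is a numbering of these
cells by $1,\dots,N$ that increases along the rows and down the columns
of every page. We call $t$ a \emph{descent} of $B$ if $t+1$ has a
smaller row index than $t$, or if both are off the diagonal, have the
same row index, and $t+1$ is on an earlier page. The sum of the
descents is $\maj(B)$.

A \emph{$P$-partition} of a staircase of either kind is a filling by
elements of $\N$ that weakly decreases along the rows and down the
columns of every page. The next lemma is an instance of Stanley's
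theorem \cite[Theorem~3.15.7]{EC1}, and we include the usual sorting
argument.

\begin{lem}
\label{lem:maj}
With $\sigma$ running over the $P$-partitions of the
$(n,\vectr,\vects)$-staircase, we have
\[
\sum_\sigma q^{|\sigma|}
=\frac1{(q;q)_N}\sum_{B\in\YB(n;\vectr,\vects)}q^{\maj(B)}.
\]
\end{lem}

\begin{proof}
Order the cells by row, then by page (diagonal cells first), then by
column. Given $\sigma$, list the cells as $c_1,\dots,c_N$ by decreasing
value of $\sigma$, breaking ties by this order. Writing $t$ in $c_t$
gives a Young book $B$, and $c_{t+1}$ precedes $c_t$ in our order
exactly when $t$ is a descent of $B$. Hence the $\sigma$ that lead to a
given $B$ are those for which the numbers
$e_t=\sigma(c_t)-\sigma(c_{t+1})$ $(t<N)$ and $e_N=\sigma(c_N)$ are
nonnegative, and positive at the descents. Since
$|\sigma|=\sum_t te_t$, they contribute $q^{\maj(B)}/(q;q)_N$.
\end{proof}

For the rest of this section we consider a single page, and $r,s$ are
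arbitrary elements of $\N$. The main step concerns $S(l,r,0)$, whose
$j$th column consists of the diagonal cell $(j,j)$ and $r+j-1$ cells
above it. The formula is equivalent to a special case of
\cite[Theorem~8.7]{KimStanton}; see \cite[Section~2]{KimYoo}.

\begin{lem}
\label{lem:inv}
Let $d_1>\dots>d_l$ be integers and $x_j=q^{d_j}$. Then
\begin{equation}
\label{eq:inv}
\sum_T q^{|T|-|d|}
=\prod_{j=1}^l\frac{x_j^r\prod_{i<j}(x_j-x_i)}{(q;q)_{r+j-1}},
\end{equation}
where $T$ runs over the integer fillings of $S(l,r,0)$ with diagonal
$d$, weakly decreasing columns and strictly decreasing rows.
\end{lem}

\begin{proof}
By Vandermonde's identity the right hand side is
\[
\sum_{w\in\Sym_l}\sgn(w)\prod_{j=1}^l
\frac{x_{w(j)}^{\,r+j-1}}{(q;q)_{r+j-1}}.
\]
Now $q^{ac}/(q;q)_a$ is the sum of $q^{t_1+\dots+t_a}$ over all
integers $t_1\ge\dots\ge t_a\ge c$. So we have the absolutely
convergent sum of $\sgn(w)q^{|T|-|d|}$ over all $w$ and all integer
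fillings $T$ with diagonal $(d_{w(1)},\dots,d_{w(l)})$ and weakly
decreasing columns.

Call a cell $(i,j)$ with $j<l$ \emph{bad} if $T(i,j)\le T(i,j+1)$. If
no cell is bad, then $T(j,j)>T(j,j+1)\ge T(j+1,j+1)$ for all $j<l$, so
$w$ is the identity. These terms form the left hand side of
\eqref{eq:inv}.

Otherwise let $(i,j)$ be the rightmost bad cell in the highest row that
has one. Form $T'$ by exchanging the lower ends of columns $j$ and
$j+1$, as in Figure~\ref{fig:inv}:
\[
T(h,j)\longleftrightarrow T(h+1,j+1)\qquad(i\le h\le j).
\]
Column $j+1$ still decreases weakly, because $T(i,j+1)\ge T(i,j)$. So
does column $j$: if the cell $(i-1,j)$ exists, then it is not bad, and
$T(i-1,j)>T(i-1,j+1)\ge T(i+1,j+1)$. The cell $(i,j)$ is bad in $T'$,
because $T(i+1,j+1)\le T(i,j+1)$, and no entry has changed in a higher
row or to its right in row $i$. The same cell is therefore selected in
$T'$, and $T\mapsto T'$ is an involution. It preserves $|T|$ and
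transposes two diagonal entries, so the terms with a bad cell cancel.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{ccc}
9&7&5\\ 4&\boxed{3}&4\\ &\boxed{2}&\boxed{1}\\ &&\boxed{0}
\end{array}
\qquad\longleftrightarrow\qquad
\begin{array}{ccc}
9&7&5\\ 4&\boxed{1}&4\\ &\boxed{0}&\boxed{3}\\ &&\boxed{2}
\end{array}
\]
\caption{The involution for $l=3$, $r=1$ and $d=(4,2,0)$. The rows are
  numbered $0,1,2,3$, and the selected cell is $(1,2)$.}
\label{fig:inv}
\end{figure}

For $\lambda\in\Par_n$, let $W_{n,r,s}(\lambda)$ be the sum of
$q^{|\sigma|-|\lambda|}$ over the $P$-partitions $\sigma$ of $S(n,r,s)$
with diagonal $\lambda$. Put $\delta=(n-1,\dots,1,0)$ and
\[
\Phi(l)=\prod_{h=0}^{l-1}(q;q)_h=(1-q)^{\binom l2}F_q(l).
\]

\begin{prop}
\label{prop:page}
For $\lambda\in\Par_n$, we have
\[
W_{n,r,s}(\lambda)=q^{-r\binom n2-\binom n3}
\frac{\Phi(r)\Phi(s)}{\Phi(n+r+s)}\,f_{n,r,s}(q^{\lambda+\delta}).
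\]
\end{prop}

\begin{proof}
Let $l=n+s$ and $\lambda_{n+1}=\dots=\lambda_l=0$. If an integer
filling of $S(l,r,0)$ has diagonal $(\lambda_1,\dots,\lambda_l)$ and
weakly decreasing rows and columns, then its entries are nonnegative
and vanish below row $n$. These fillings are thus the $P$-partitions
counted by $W_{n,r,s}(\lambda)$, padded with zeros. Adding $n-j$ to
every entry of column $j$ maps them bijectively onto the fillings in
Lemma~\ref{lem:inv} with $d_j=\lambda_j+n-j$. Hence, with
$x_j=q^{d_j}$,
\[
W_{n,r,s}(\lambda)=\prod_{j=1}^{n+s}
\frac{q^{(j-n)(r+j-1)}\,x_j^r\prod_{i<j}(x_j-x_i)}{(q;q)_{r+j-1}}.
\]
The denominators multiply to $\Phi(n+r+s)/\Phi(r)$. Since
$\sum_{j=1}^n(n-j)(j-1)=\binom n3$ and $x_1<\dots<x_n$, the numerators
with $j\le n$ multiply to
$q^{-r\binom n2-\binom n3}f_{n,r,0}(x_1,\dots,x_n)$. For $j=n+v$ with
$1\le v\le s$ we have $x_j=q^{-v}$, so the numerator is
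\[
\prod_{i<n+v}(1-q^vx_i)=(q;q)_{v-1}\prod_{i=1}^n(1-q^vx_i).
\]
These $s$ numerators multiply to $\Phi(s)\prod_{i=1}^n(qx_i;q)_s$.
\end{proof}

\section{The $q$-Selberg integral and its Schur function expansion}
\label{sec:integral}

It remains to multiply the pages together and sum over their common
diagonal. We return to the notation $r=|\vectr|$, $s=|\vects|$, and we
write $I$ for the left hand side in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integrand is symmetric and vanishes when two variables coincide.
Dividing the Jackson sum by $n!$ therefore amounts to keeping the terms
with $d_1>\dots>d_n$, that is, with $d=\lambda+\delta$ for some
$\lambda\in\Par_n$:
\begin{equation}
\label{eq:I}
I=(1-q)^nq^{\binom n2}\sum_{\lambda\in\Par_n}q^{|\lambda|}
\prod_{k=1}^m f_{n,r_k,s_k}(q^{\lambda+\delta}).
\end{equation}
Once the diagonal of a $P$-partition is fixed, its pages can be filled
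independently. So Lemma~\ref{lem:maj} reads
\[
\frac1{(q;q)_N}\sum_{B\in\YB(n;\vectr,\vects)}q^{\maj(B)}
=\sum_{\lambda\in\Par_n}q^{|\lambda|}\prod_{k=1}^m W_{n,r_k,s_k}(\lambda).
\]
By Proposition~\ref{prop:page}, the two sums over $\lambda$ are
proportional term by term, and
\[
I=q^{(r+1)\binom n2+m\binom n3}\,\frac{(1-q)^n}{(q;q)_N}
\prod_{k=1}^m\frac{\Phi(n+r_k+s_k)}{\Phi(r_k)\Phi(s_k)}
\sum_{B\in\YB(n;\vectr,\vects)}q^{\maj(B)}.
\]
Substitute $\Phi(l)=(1-q)^{\binom l2}F_q(l)$ and
$(q;q)_N=(1-q)^N[N]_q!$. The powers of $1-q$ cancel by \eqref{eq:N},
and the theorem follows.
\end{proof}

Schur functions enter only in the second theorem, through their
description by Gelfand--Tsetlin patterns \cite[Section~7.10]{EC2}. In
our notation it says that, for $\lambda\in\Par_l$,
\begin{equation}
\label{eq:GT}
s_\lambda(z_0,\dots,z_{l-1})
=\sum_\sigma\prod_{h=0}^{l-1}z_h^{\,a_h-a_{h+1}},
\qquad a_h=\sum_{i=1}^{l-h}\sigma(i,i+h),
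\end{equation}
where $\sigma$ runs over the $P$-partitions of $S(l,0,0)$ with diagonal
$\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Take $l=n+s_k$ and $z_h=q^h$ in \eqref{eq:GT}, with $\lambda\in\Par_n$
padded by zeros. As $\sum_h h(a_h-a_{h+1})=|\sigma|-|\lambda|$, we get
$s_\lambda(1,q,\dots,q^{n+s_k-1})=W_{n,0,s_k}(\lambda)$. Moreover
$f_{n,r_k,s_k}=(x_1\cdots x_n)^{r_k}f_{n,0,s_k}$, so
Proposition~\ref{prop:page}, applied to $S(n,0,s_k)$, gives
\[
f_{n,r_k,s_k}(q^{\lambda+\delta})
=q^{r_k|\lambda|+r_k\binom n2+\binom n3}\,
\frac{\Phi(n+s_k)}{\Phi(s_k)}\,s_\lambda(1,q,\dots,q^{n+s_k-1}).
\]
Inserting this in \eqref{eq:I} proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GV}
I.~Gessel and G.~Viennot,
Binomial determinants, paths, and hook length formulae,
\emph{Adv. Math.} \textbf{58} (1985), 300--321.

\bibitem{KimOh}
J.~S. Kim and S.~Oh,
The Selberg integral and Young books,
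arXiv:1409.1317.

\bibitem{KimOkada}
J.~S. Kim and S.~Okada,
A new $q$-Selberg integral, Schur functions, and Young books,
arXiv:1412.7914.

\bibitem{KimStanton}
J.~S. Kim and D.~Stanton,
On $q$-integrals over order polytopes,
arXiv:1608.03342.

\bibitem{KimYoo}
J.~S. Kim and M.~Yoo,
Product formulas for certain skew tableaux,
arXiv:1806.01525.

\bibitem{Krattenthaler}
C.~Krattenthaler,
Generating functions for shifted plane partitions,
\emph{J. Statist. Plann. Inference} \textbf{34} (1993), 197--208.

\bibitem{Lindstrom}
B.~Lindstr\"om,
On the vector representations of induced matroids,
\emph{Bull. London Math. Soc.} \textbf{5} (1973), 85--90.

\bibitem{Okada}
S.~Okada,
$(q,t)$-deformations of multivariate hook product formulae,
arXiv:0909.0086.

\bibitem{Selberg}
A.~Selberg,
Bemerkninger om et multipelt integral,
\emph{Norsk Mat. Tidsskr.} \textbf{26} (1944), 71--78.

\bibitem{EC1}
R.~P. Stanley,
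\emph{Enumerative Combinatorics, Vol.~1}, second edition,
Cambridge University Press, 2012.

\bibitem{EC2}
R.~P. Stanley,
\emph{Enumerative Combinatorics, Vol.~2},
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
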